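\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Lifetime and Number of Localized Quasiparticles in an NS Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study subgap quasiparticles in a clean normal film of variable thickness on a superconductor. The original criteria for their localization require the correlation length $r_c$ of the roughness to lie in a finite window, and its amplitude to exceed the Fermi wavelength. Starting from the full Bogoliubov--de Gennes equation, we prove that neither an upper bound on $r_c$ nor a lower bound on the amplitude is needed. For an analytic profile and large $r_c$, every closed well of an Andreev band holds quasiparticles for a time at least $e^{cr_c}$, even when propagating states exist at the same energy. The number of trapped states is given by the phase volume of the well. We also show that classical confinement in a one-dimensional well is permanent at small nonzero energy, and that at fixed geometry the lowest trapped modes live longer than any power of the Fermi momentum. The trapped states produce narrow peaks in the local density of states.
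\end{abstract}

\maketitle

We consider a normal film $0<y<L(x)$, $x\in\mathbb R^d$, $d=1,2$, lying on a superconductor that fills $y<0$. In units $\hbar=v_F=1$, with Fermi momentum $k$, its excitations are described by the Bogoliubov--de Gennes Hamiltonian
\begin{equation}\label{H}
H=\frac{\tau_z}{2k}\,(-\nabla^2-k^2)+\Delta(y)\,\tau_x ,
\end{equation}
with the wave function vanishing at $y=L(x)$. The pair potential is real and bounded, zero for $y>0$, and equal to $\Delta_0$ for $y<-y_0$. Below the gap, an electron reaching the superconductor comes back as a hole along almost the same path \cite{Andreev}. Only a slow drift along the film remains, and a variation of the thickness can stop it.

Below we determine how long such confinement lasts and how many states take part in it. After reviewing the uniform film, we prove permanent classical confinement. We then derive the main result, an exponential bound on the quantum lifetime together with a count of the trapped states. It treats normal reflection and the coupling between Andreev bands without approximation. Finally we consider the limit $k\to\infty$ at fixed geometry.

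The effect was proposed by Shytov, Lee and Levitov \cite{SLL}. For thickness variations of height $\delta$ they examined the crests of the surface and arrived at the conditions
\begin{equation}\label{old}
\lambda_F\sqrt{L/\delta}<r_c<\sqrt{L\delta},\qquad \delta>\lambda_F .
\end{equation}
They also suggested, without a derivation, that the decay times are exponentially large. Silvestrov, Goorden and Beenakker \cite{SGB} identified the time between Andreev reflections as an adiabatic invariant and quantized its contours. They stressed that this is weaker than exact invariance in the sense of Kolmogorov, Arnold and Moser (KAM). Kaufmann, Korm\'anyos, Cserti and Lambert \cite{KKCL} showed, in a closed Sinai billiard, that Andreev reflection makes the orbit normal to a convex wall linearly stable. They found invariant curves numerically, and tested a semiclassical ladder of levels against exact spectra. The adiabatic invariant, the stability at a convex wall, and the leading form of the ladder are thus known. These works do not bound the rate of escape into the continuum of an extended film, which is the problem solved here. For the quantum part we use exponential weights \cite{CT} in phase space, a method familiar from Born--Oppenheimer theory \cite{Martinez,NS}, and Gaussian beams \cite{Ralston}.

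We start with a uniform film \cite{dGSJ}. The parallel momentum $p$, with $|p|=k\sin\theta$, is conserved, and the subgap spectrum consists of bands $\epsilon_n(L,p)$. For a sharp interface, $y_0=0$, they can be found exactly. Put
\[
\epsilon=\Delta_0\cos\gamma,\qquad k_\pm^2=k^2\cos^2\theta\pm2k\epsilon,\qquad q^2=k^2\cos^2\theta+2ik\Delta_0\sin\gamma ,
\]
with $0<\gamma<\pi/2$ and ${\rm Im}\,q>0$. The real solutions decaying in the superconductor are ${\rm Re}[C(e^{i\gamma/2},e^{-i\gamma/2})e^{-iqy}]$. In the film the two components are proportional to $\sin k_\pm(L-y)$. Matching gives ${\rm Re}(Ce^{\pm i\gamma/2}Z_\pm)=0$, where $Z_\pm=k_\pm\cos k_\pm L-iq\sin k_\pm L$. For real $k_\pm$ the levels are therefore simple, and obey $\arg Z_--\arg Z_+-\gamma=\pi n$. At large $k$,
\[
\frac{q}{k_\pm}-1=\mp\frac{\Delta_0e^{\mp i\gamma}}{k\cos^2\theta}+O(k^{-2}),
\]
and the condition becomes
\begin{equation}\label{flat}
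\Phi-\frac{\Delta_0\sin(2kL\cos\theta)\cos\Phi}{k\cos^2\theta}+O(k^{-2})=\pi n,\qquad
\Phi=\frac{2\epsilon L}{\cos\theta}-\gamma .
\end{equation}
This holds uniformly for bounded $L$, away from grazing incidence and from $\epsilon=0,\Delta_0$. The remainder keeps its order on differentiation in $\epsilon$ or $k\cos\theta$, and loses one power of $k$ on differentiation in $L$.

The Andreev approximation is $\Phi=\pi n$. It gives levels that decrease with $L/\cos\theta$, so the band mass is negative. Closed contours of constant energy then surround the \emph{thin} places of the film, however weak their curvature. The effective Hamiltonian of Ref.~\cite{SLL} has the opposite relative sign of the kinetic and potential terms, and does not contain these traps.

Let us first treat the motion classically, for $d=1$ and ideal Andreev reflection. Let $L(x)$ be analytic, with slope angle $\alpha(x)=\arctan L'$. A ray that meets the surface at $x$, at an angle $\vartheta$ to the local normal, spends in the film the time
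\begin{equation}\label{T}
T(x,\vartheta)=\frac{L}{\cos(\vartheta+\alpha)}+\frac{L}{\cos(\vartheta-\alpha)}
=\frac{2L\cos\alpha\cos\vartheta}{\cos^2\vartheta-\sin^2\alpha}.
\end{equation}
This increases strictly with $|\vartheta|$. It satisfies $T\ge2L_\perp/\cos\vartheta$, with equality at $\vartheta=0$, where
\[
L_\perp(x)=L\sqrt{1+L'^2}
\]
is the length of the normal from the surface to the interface.

By a \emph{well} we mean a bounded component of $\{L_\perp<L_1\}$ with $L_\perp'=0$ at one of its ends, together with the rays $T<2L_1$ that hit it. We assume moderate slopes, $\sin(2\sup|\alpha|)<\inf L/\sup L_\perp$. In the closure of the well this gives $|\vartheta|<\pi/2-2\sup|\alpha|$. Both legs of a ray are then steeper than the surface, so the ray meets it only once.

Label rays by their position $x$ on the interface and the tangential component $s$ of their direction. Let $F:(x,s)\mapsto(x',s')$ be the passage through the film. It obeys $s'dx'-s\,dx=dT$. Andreev reflection conserves tangential momentum, and hence multiplies $s$ by $e^{\eta}=[(k+2\epsilon)/(k-2\epsilon)]^{1/2}$, the ratio of the electron and hole momenta. The hole runs along a ray backwards. With $D_\eta(x,s)=(x,e^\eta s)$, the exact Poincar\'e map of the electron--hole cycle is
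\begin{equation}\label{map}
\mathcal P_\eta=D_{-\eta}\,F^{-1}D_\eta\,F .
\end{equation}

This map is analytic and preserves area. The generator $v=s\partial_s$ of $D_\eta$, contracted with $ds\wedge dx$, gives $s\,dx$. The first-order term $F^*v-v$ of (\ref{map}) therefore gives $dT$. So, up to $O(\eta^2)$, $\mathcal P_\eta$ is the flow of the Hamiltonian $T$ over a time $\eta$, in agreement with Ref.~\cite{SGB}.

The function $L_\perp$ has finitely many critical points in the well. Hence the contours of $T$ just below $2L_1$ are regular closed curves, and their interiors exhaust the well. In their action--angle variables,
\[
\mathcal P_\eta:\ (\phi,I)\mapsto\bigl(\phi+\eta\,\omega(I)+O(\eta^2),\ I+O(\eta^2)\bigr).
\]
As $T\to2L_1$ the contours approach the stationary point at the end of the well, so $\omega\to0$. Thus $\omega$ is analytic and not constant, and $\omega'\ne0$ on annuli arbitrarily close to the edge.

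We now use Moser's small twist theorem \cite{SM}. It applies to an analytic map $(\phi,I)\mapsto(\phi+\eta\omega(I)+f,\ I+g)$ of an annulus, with $\omega'\neq0$, under which every curve encircling the annulus meets its image. Such a map has an invariant encircling curve if $(|f|+|g|)/\eta$ is below a constant independent of $\eta$ in a fixed complex neighborhood. Here $f,g=O(\eta^2)$, and the intersection property follows from area preservation in the well. The interior of the invariant curve is invariant too.

We obtain the \emph{classical criterion: for every compact set of rays in a well, and all sufficiently small $\epsilon/\epsilon_F$, these rays stay in the well forever.} At an extremum of $L$ with $L''=\kappa$ one has $L_\perp''=\kappa(1+\kappa L)$. The minima of $L_\perp$ thus include the sharp crests $\kappa L<-1$ of Ref.~\cite{SLL} and the convex walls $\kappa>0$ of Ref.~\cite{KKCL}. If $|LL''|<1$ everywhere, no crest confines, but every valley between two crests does.

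We turn to the quantum problem, for $d=1,2$. Let $L(x)=\ell(x/r_c)$. We take $\ell$ real analytic, with $L_0=\inf\ell>0$, and bounded together with its first two derivatives. The profile $\ell$, the momentum $k$ and the function $\Delta(y)$ are arbitrary but fixed. The small parameter is $h=1/r_c$. Put $X=hx$ and $P=-ih\partial_X$.

We flatten the surface by the substitution $y=z+(\ell(X)-L_0)u(z)$. Here $u$ is smooth and nondecreasing, with $u=0$ for $z\le0$ and $u(L_0)=1$. The Jacobian is at least one, and we absorb its square root in the wave function. The pair potential is unchanged, and
\begin{equation}\label{Hflat}
H=H_{(X,0)}+\frac{\tau_z}{2k}\bigl(P-hG(X)\bigr)^2,\qquad z<L_0 .
\end{equation}
For a phase space point $\zeta=(X,p)$, $H_\zeta$ denotes the Hamiltonian of the uniform film with thickness $\ell(X)$ and momentum $p$, written in the variable $z$. The operator $G$ is of first order in $\partial_z$, with coefficients analytic in $X$.

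A \emph{trap} is a bounded open set $\Omega$ in phase space, together with a closed interval $J\subset(0,\Delta_0)$, such that
\begin{equation}\label{trap}
\epsilon_n(\ell(X),p)\notin J\quad\text{for all $n$ and all }(X,p)\in\partial\Omega .
\end{equation}
Nothing is assumed about the spectrum outside $\Omega$. The phase volume of the trap is
\[
\mathcal V=\sum_n{\rm vol}\{\zeta\in\Omega:\ \epsilon_n\in J\}.
\]
The ends of $J$ do not contribute to it. Indeed, $H_\zeta-\epsilon$ is a Fredholm operator analytic in $p^2$ and invertible at large $p^2$, so it is singular only at isolated values of $p^2$.

Let $g_\zeta(X)$ be the normalized Gaussian coherent state at $\zeta$. For a set $B$ define
\[
\chi_B=\int_B|g_\zeta\rangle\langle g_\zeta|\,\frac{d\zeta}{(2\pi h)^d},\qquad \chi=\chi_\Omega .
\]
These operators act on $X$ only, and $0\le\chi_B\le1$. The operator $\chi$ measures presence in the trap. Its range has exponentially small tails at any fixed distance from the projection of $\Omega$ on the $X$ space.

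We shall prove the following. \emph{For every trap there is $c>0$ with this property. For all large $r_c$ there is an interval $J'$, whose ends are within $1/r_c$ of those of $J$, and an orthogonal projector $Q$ onto a subspace of the states with energy in $J'$, such that}
\begin{equation}\label{main}
\|[H,Q]\|\le e^{-cr_c},\qquad \|\chi\Pi'-Q\|\le e^{-cr_c},\qquad
{\rm rank}\,Q=\Bigl(\frac{r_c}{2\pi}\Bigr)^d\bigl(\mathcal V+o(1)\bigr),
\end{equation}
\emph{where $\Pi'$ is the spectral projector of $H$ on $J'$.} The first relation says that the subspace is almost invariant. The second says that it lies in the trap, and that the states of energy in $J'$ orthogonal to it avoid the trap.

One inequality will be used repeatedly. Let $A$ and $B$ be self-adjoint. Suppose the spectrum of $B$ lies in an interval, and that of $A$ is at distance at least $\mu$ from this interval. Then
\begin{equation}\label{syl}
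\mu\|Y\|\le\|AY-YB\| .
\end{equation}
To see this, measure both operators from the center of the interval, whose half-length we call $w$. Then $\|AY\|\ge(w+\mu)\|Y\|$ and $\|YB\|\le w\|Y\|$.

We also fix some notation. By compactness, (\ref{trap}) extends, with a uniform margin, to a shell $S=\{{\rm dist}(\zeta,\partial\Omega)\le r\}$ and to a closed interval $J^+\subset(0,\Delta_0)$ containing $J$ in its interior. Let $\Pi$ be the spectral projector of $H$ on $J^+$. Let $\|\cdot\|_D$ be the norm that includes two $z$-derivatives. Elliptic regularity gives $\|\Pi\psi\|_D\le C\|\psi\|$ uniformly in $h$. The constants $C$ below depend neither on $h$ nor on the number $\rho$ introduced next. We write $A\doteq B$ if $\|A-B\|\le e^{-c/h}$ for some $c>0$ and all small $h$.

\emph{First}, we expand $H$ around a point $\zeta=(X_0,p_0)$ of $\Omega\cup S$. By (\ref{Hflat}),
\[
H=H_\zeta+V,\qquad V=\sum_{|\beta|\le2}(P-p_0)^\beta v_\beta(X),\qquad v_0(X_0)=O(h).
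\]
As maps from $\|\cdot\|_D$ to $\|\cdot\|$, the $v_\beta$ are uniformly bounded for real $X$ and uniformly analytic near $X_0$. A formula of the same kind holds with the momenta on the right. We place them on the side where the projector $\Gamma$ defined below acts.

Let $\hat m$ be the number operator of the isotropic oscillator with ground state $g_\zeta$. Fix a small $\rho>0$, put $N=\lfloor\rho/h\rfloor$, and let $\Gamma$ project on $\hat m\le N$. Each factor $X-X_0$ or $P-p_0$ is $\sqrt{h/2}$ times a combination of two ladder operators. A product of $j\le N+3$ such factors, multiplied by $\Gamma$ on either side, therefore has norm at most $(C\sqrt\rho)^j$.

Replace each $v_\beta$ by its Taylor polynomial of degree $N$, and write $V=V_N+R$. By Cauchy's estimates the coefficients of degree $j$ are bounded by $C^{j+1}$. The remainder is bounded by $(C|X-X_0|)^{N+1}$. This holds for all real $X$, because $v_\beta$ is bounded. For small $\rho$ we get
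\begin{equation}\label{rem}
\|\Gamma R\psi\|,\ \|R\Gamma\psi\|\le(C\sqrt\rho)^N\|\psi\|_D\le e^{-2N}\|\psi\|_D .
\end{equation}
Now introduce the weight $W=\exp\max(N-\hat m,0)$. Conjugation by $W$ increases the bound on a product of $j$ ladder operators by at most $e^j$. The terms of $V_N$ then sum as a geometric series, while $R$ contributes at most $e^Ne^{-2N}$. Hence, for small $h$,
\begin{equation}\label{weight}
\|\Gamma WVW^{-1}\psi\|\le C\sqrt\rho\,\|\psi\|_D .
\end{equation}

\emph{Second}, we show that states with energy in $J^+$ avoid the shell. Take $\zeta\in S$ and put $Y=W\Gamma\Pi$. Since $H_\zeta$ commutes with $W$ and $\Gamma$,
\[
H_\zeta Y-YH=-\Gamma WVW^{-1}\bigl[Y+(1-\Gamma)\Pi\bigr].
\]
By (\ref{syl}), the right side bounds $\|Y\|$. It then also bounds $\|H_\zeta Y\|$, and hence $\|Y\|_D$. With (\ref{weight}) this gives $\|Y\|_D\le C\sqrt\rho\,(\|Y\|_D+C)$. For small $\rho$ it follows that $\|Y\|_D\le C$. On the ground state $W=e^N$, so
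\begin{equation}\label{shell}
\|\langle g_\zeta|\Pi\psi\rangle\|_D\le Ce^{-N}\|\psi\|,\qquad \zeta\in S .
\end{equation}
The scalar product here is over $X$ only.

\emph{Third}, we show that $H$ does not connect the two sides of the shell. Let $\zeta\in\Omega$. By (\ref{rem}), both $H|g_\zeta\rangle$ and $\langle g_\zeta|H$ are bounded maps that involve only states with $\hat m\le N+2$, up to an error $e^{-2N}$. The total squared overlap of these states with $g_{\zeta'}$ is
\[
e^{-\lambda}\sum_{j\le N+2}\frac{\lambda^j}{j!}\le2^{N+2}e^{-\lambda/2},\qquad \lambda=\frac{|\zeta'-\zeta|^2}{2h}.
\]
Choose $\rho<r^2/8$. Its integral over $|\zeta'-\zeta|\ge r$ is then exponentially small. Thus, if $B$ is at distance at least $r$ from $\zeta$, both $\chi_BH|g_\zeta\rangle$ and $\langle g_\zeta|H\chi_B$ are exponentially small as maps from $\|\cdot\|_D$ to $\|\cdot\|$.

Now write
\[
[H,\chi]\Pi=(1-\chi)H\chi\Pi-\chi H(1-\chi)\Pi .
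\]
By (\ref{shell}), the shell can be removed from the integrals defining $\chi\Pi$ and $(1-\chi)\Pi$. In what remains, $H$ connects points at distance at least $r$, one of which is in $\Omega$. Integration over the bounded set $\Omega\cup S$ costs only a power of $h$. The same argument applies with $H$ replaced by $1$. Therefore
\begin{equation}\label{comm}
[H,\chi]\Pi\doteq0,\qquad(\chi-\chi^2)\Pi\doteq0 .
\end{equation}

\emph{Fourth}, we compute the spectral weight in the trap. Let $H_S$ be (\ref{H}) with $\Delta\equiv\Delta_0$, so that $H_S^2\ge\Delta_0^2$. If $b(y)$ is smooth and bounded and vanishes for $y>-y_0$, then $H_Sb\Pi-b\Pi H=[H,b]\Pi$. By (\ref{syl}), $\|b\Pi\|\le C\sup(|b'|+|b''|)$. Letting $b$ approach $|y|$ at large depth, we get $\|z\Pi\|\le C$.

Together with the bound on $\|\Pi\|_D$, this gives $\Pi\le CK^{-1}$. Here $K$ acts on $z$ and has the quadratic form $\|\cdot\|_D^2+\|z\cdot\|^2$. It has $O(E^{3/4})$ eigenvalues below $E$, as does $\partial_z^4+z^2$. So $K^{-1}$ has finite trace.

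For each fixed spinor $\varphi(z)$ in the domain of $H_\zeta$,
\begin{equation}\label{packet}
(H-H_\zeta)\,g_\zeta\varphi=Vg_\zeta\varphi=O(\sqrt h).
\end{equation}
Consequently $\langle g_\zeta|f(H)|g_\zeta\rangle\to f(H_\zeta)$ weakly. This holds first for resolvents, and then for every continuous $f$ vanishing at infinity. If $0\le f\le1$ is supported in $J^+$, these operators are dominated by $CK^{-1}$. Dominated convergence then yields
\begin{equation}\label{trace}
(2\pi h)^d\,{\rm tr}\,\chi f(H)\to\int_\Omega{\rm tr}f(H_\zeta)\,d\zeta,\qquad {\rm tr}\,\chi\Pi\le Ch^{-d}.
\end{equation}

\emph{Fifth}, we construct $Q$. The ends of the energy interval must be moved so that they do not cut through a resonance. Let $\varepsilon=e^{-c/h}$ bound both norms in (\ref{comm}). Divide the $h$-neighborhood of each end of $J$ into intervals of length $2\sqrt\varepsilon$. By (\ref{trace}), one of them, $I$, has a spectral projector with
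\[
\|\chi\Pi_I\|^2\le{\rm tr}\,\chi\Pi_I\le C\sqrt\varepsilon\,h^{-d-1}.
\]
Put the ends of $J'$ at the centers of the two intervals so chosen.

Let $\Pi''$ be the spectral projector on $J'$ with these two intervals removed. Apply (\ref{syl}) to $Y=(1-\Pi')\chi\Pi''$, with $\mu=\sqrt\varepsilon$. By (\ref{comm}) it gives $\|Y\|\le\sqrt\varepsilon$. Hence $(1-\Pi')\chi\Pi'\doteq0$. For $\tilde Q=\Pi'\chi\Pi'$ we now have
\[
\tilde Q-\tilde Q^2=\Pi'(\chi-\chi^2)\Pi'+\Pi'\chi(1-\Pi')\chi\Pi'\doteq0 .
\]
Every eigenvalue of $\tilde Q$ is therefore exponentially close to $0$ or $1$. Let $Q$ project on those near $1$. Then $Q\doteq\tilde Q\doteq\chi\Pi'$. Since $H$ is bounded on the range of $\Pi'$, also $[H,Q]\doteq\Pi'[H,\chi]\Pi'\doteq0$.

It remains to find the rank. It is at most $(1+o(1))\,{\rm tr}\,\chi\Pi'$. Taking $f=1$ near $J$ in (\ref{trace}) and shrinking the support of $f$ gives the upper bound in (\ref{main}).

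For the lower bound, let $\zeta\in\Omega$, and let $\varphi_n$ be a normalized eigenfunction of $H_\zeta$ with energy in the interior of $J$. The packet $g_\zeta\varphi_n$ is asymptotically unchanged by $\chi$, and by (\ref{packet}) also by $\Pi'$. So $\langle g_\zeta\varphi_n|Q|g_\zeta\varphi_n\rangle\to1$. Completeness of the coherent states gives
\[
(2\pi h)^d\,{\rm tr}\,Q\ge\int_\Omega\sum_n\langle g_\zeta\varphi_n|Q|g_\zeta\varphi_n\rangle\,d\zeta .
\]
By Fatou's lemma, the lower limit of the right side is at least $\mathcal V$. This completes the proof of (\ref{main}).

Since $\|[e^{-iHt},Q]\|\le|t|\,\|[H,Q]\|$, every normalized $\psi$ in the range of $Q$ satisfies
\begin{equation}\label{life}
\|(1-\chi)e^{-iHt}\psi\|\le(1+|t|)\,e^{-cr_c}.
\end{equation}
Diagonalizing $QHQ$ gives an orthonormal basis of this range with $\|(H-E_j)\psi_j\|\le e^{-cr_c}$. Thus (\ref{trap}) is a \emph{quantum criterion} of localization for exponentially long times. It involves only the spectrum of the uniform film.

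Let us check it with (\ref{flat}), first for a well of fixed depth. Take a bounded component $U$ of $\{\ell<L_1\}$, a number $L_2<L_1$, and
\[
\Omega=\{X\in U,\ \ell(X)/\cos\theta<L_2\}.
\]
On $\partial\Omega$ we have $\Phi=2\epsilon L_2-\gamma$. If $J$ avoids the finitely many energies at which this is a multiple of $\pi$, then (\ref{trap}) holds for every sufficiently large $k$. As $L_2$ is arbitrary, such traps cover the well up to its rim.

In the Andreev approximation to $\mathcal V$, the number of states of the lowest band in $\Omega$ is
\begin{equation}\label{count}
\frac k\pi\int\Bigl(1-\frac{L^2}{L_2^2}\Bigr)^{1/2}dx\quad(d=1),\qquad
\frac{k^2}{4\pi}\int\Bigl(1-\frac{L^2}{L_2^2}\Bigr)d^2x\quad(d=2).
\end{equation}
The integrals run over the part of the well where $L<L_2$. The number per unit area of the well is independent of $r_c$. Making the film smoother thus raises the lifetime bound without reducing the density of trapped states.

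In a very shallow well, normal reflection must be kept. Near a simple level $\epsilon$ at thickness $L$ and $p=0$, the band is $\epsilon-ap^2-b\,\delta L+\dots$. If $ab>0$, every strict minimum of $\ell$ at this thickness is a strict extremum of the band in phase space. If $ab<0$, the same is true of every strict maximum. A small ball around the extremum and a short interval around $\epsilon$ then form a trap with $\mathcal V>0$. Differentiating (\ref{flat}), we find
\begin{equation}\label{ab}
a=\frac{L(\epsilon+\sigma\Delta_0)}{k^2T_*}+O(k^{-3}),\qquad
b=\frac{2(\epsilon-\sigma\Delta_0)}{T_*}+O(k^{-1}),
\end{equation}
where $\sigma=(-1)^n\cos2kL$ and $T_*=2L+(\Delta_0^2-\epsilon^2)^{-1/2}$. At a sharp interface, shallow minima therefore trap when $|\cos2kL|<\epsilon/\Delta_0$, and shallow maxima trap in the opposite case. The exception is a range of width $O(1/k)$ around equality.

The amplitude $\delta$ does not enter these conditions. Hence localization occurs for arbitrarily small $\delta/\lambda_F$ and for all sufficiently large $r_c$, outside both restrictions in (\ref{old}).

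The constants in (\ref{main}) may depend on $kL$, which is large in a metal. We therefore consider also the limit $k\to\infty$ with the geometry fixed. Let $\Delta(y)$ be smooth and monotonic. Let $L(x)$ be smooth, with a critical point at $x=0$ where the thickness is now called $L_0$ and the Hessian is $\kappa$.

Along the unfolded normal ray, the Andreev operator is
\[
\mathcal A=-i\tau_z\partial_s+\Delta(L_0-|s|)\tau_x,\qquad s\in\mathbb R .
\]
Let $\epsilon_0\in(0,\Delta_0)$ be an eigenvalue, with normalized eigenfunction $\varphi$. It is simple, because only one solution decays at $-\infty$. The current $\varphi^\dagger\tau_z\varphi$ is constant and hence zero. From $\varphi'=i\tau_z(\epsilon_0-\Delta\tau_x)\varphi$ we also get $\varphi'^\dagger\tau_z\varphi'=0$. Define
\[
\varrho(s)=-i\varphi^\dagger\tau_z\varphi'=\epsilon_0|\varphi|^2-\Delta\,\varphi^\dagger\tau_x\varphi,\qquad
L_*=\frac1{\varrho(0)}\int_0^\infty\varrho\,ds .
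\]
The function $\varrho$ is even, by the symmetry $\varphi(-s)=\pm\tau_x\varphi(s)$. It is a positive constant in the film and vanishes in the bulk. In between, for $s<0$, it obeys $(\varrho/\Delta)'=-\epsilon_0|\varphi|^2\Delta'/\Delta^2\ge0$. So $\varrho\ge0$ and $L_*\ge L_0$.

Put $\nu=k^{-1/2}$, and from here on let $X=x/\nu$ and $P=-i\partial_X$. Define the formal series in $\nu$
\[
t=k[L(\nu X)-L_0]=\tfrac12X\!\cdot\!\kappa X+\dots,\qquad
\Lambda=k-\sqrt{k^2-kP^2}=\tfrac12P^2+\dots
\]
We seek a solution $\psi=\psi_+-\psi_-$, with
\[
\psi_\pm=e^{iks}e^{-is\Lambda}e^{\mp it}f_\pm(X,s),\qquad s=\pm(y-L_0).
\]
Regard $f_+$ at $s<0$ and $f_-$ at $s>0$ as one function $f$. With $\Lambda_\pm=e^{\pm it}\Lambda e^{\mp it}=\frac12(P\mp\kappa X)^2+O(\nu)$, the equation $H\psi=E\psi$ becomes
\begin{equation}\label{beam}
(\mathcal A-E)f=\nu^2\tau_z\bigl(-i\Lambda_\pm\partial_s+\tfrac12\partial_s^2\bigr)f .
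\end{equation}
Taylor expansion of the boundary condition around $y=L_0$ gives
\begin{equation}\label{bc}
\sum_{j\ge0}\frac{(\nu^2t)^j}{j!}\Bigl[(\partial_s-i\Lambda_+)^jf_+-(-1)^j(\partial_s-i\Lambda_-)^jf_-\Bigr]_{s=0}=0 .
\end{equation}
At every order in $\nu$, the coefficients in (\ref{beam}) and (\ref{bc}) are polynomials in $X$ and $P$.

Each order thus has the form $(\mathcal A-\epsilon_0)f=\mathcal F$, with a prescribed jump $\mathcal J=f(+0)-f(-0)$. By the Fredholm alternative and an integration by parts, a decaying solution exists exactly when
\[
\int\varphi^\dagger\mathcal F\,ds=i\varphi^\dagger(0)\tau_z\mathcal J .
\]
The first two orders give $f=\varphi(g_0+\nu g_1)+O(\nu^2)$ and $E=\epsilon_0+\nu^2E_2+\dots$. At order $\nu^2$,
\[
\mathcal F=\bigl[E_2\varphi+\tau_z(-i\Lambda_\pm\varphi'+\tfrac12\varphi'')\bigr]g_0,\qquad
\mathcal J=t\bigl[2\varphi'(0)-i(\Lambda_++\Lambda_-)\varphi(0)\bigr]g_0 ,
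\]
with $t$ and $\Lambda_\pm$ taken at leading order. Using the two vanishing currents, the solvability condition reduces to
\begin{equation}\label{osc}
E_2g_0=-\varrho(0)\,\mathcal Bg_0,\qquad \mathcal B=L_*P^2+X\!\cdot\!\kappa(1+L_*\kappa)X .
\end{equation}

Suppose that $\kappa(1+L_*\kappa)$ is positive definite, and let $g_0$ belong to a simple eigenvalue of the oscillator $\mathcal B$. The ground state always qualifies, and for $d=1$ every state does. At order $\nu^{j+2}$ the condition reads
\[
[\varrho(0)\mathcal B+E_2]\,g_j+E_{j+2}\,g_0=\text{known terms}.
\]
By induction, the right side is a finite sum of oscillator eigenfunctions. Projection on $g_0$ fixes $E_{j+2}$, and $g_j$ is again such a finite sum. The dependence on $s$ is smooth on each half-line and decays exponentially, with all derivatives. The expansion therefore exists to all orders.

To obtain an actual state, continue $f_\pm$ across $s=0$ as solutions of (\ref{beam}). Keep the factors $e^{iks}$, $e^{-isP^2/2}$ and $e^{\mp iX\cdot\kappa X/2}$ intact, and truncate the rest of the series at a high order. The coefficients are Schwartz functions of $X$, with seminorms decaying exponentially into the superconductor. Multiply by a cutoff at a fixed small $|x|$. Then subtract the remaining boundary value, times a cutoff in $L(x)-y$. These operations cost only a fixed power of $k$ in the error, and $\|\psi\|^2$ is of order $\nu^d$. As $H$ is self-adjoint, $E$ may be replaced by its real part.

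Thus, \emph{for every $j$ there is a normalized state, concentrated at $|x|\lesssim k^{-1/2}$, with $\|(H-E)\psi\|\le C_jk^{-j}$ and}
\begin{equation}\label{ladder}
E=\epsilon_0-\frac{\varrho(0)}k\sum_{i=1}^d(2m_i+1)\sqrt{L_*\kappa_i(1+L_*\kappa_i)}+O(k^{-3/2}).
\end{equation}
Here $\kappa_i$ are the eigenvalues of $\kappa$ and $m_i$ are the oscillator quantum numbers. Such a state survives for times $o(k^j)$. This applies to every nondegenerate minimum of the thickness, and to crests with $\kappa_iL_*<-1$. A ladder of the form (\ref{ladder}) was found for a convex wall by torus quantization in Ref.~\cite{KKCL}. The addition here is the bound on the lifetime in an open film.

For orientation, take $L=1000\,$\AA\ and $\delta=10\,$\AA, where (\ref{old}) demands $r_c<100\,$\AA. Consider instead a valley with $r_c=300\,$\AA, $\kappa=2\delta/r_c^2$ and $k=1\,$\AA$^{-1}$. Setting $L_*\approx L$ and $\varrho(0)\approx\epsilon_0/2L$, the relative level spacing in (\ref{ladder}) is about $5\times10^{-4}$. The relative depth of the well is $10^{-2}$, so it holds roughly twenty levels in each direction. For $\kappa L\lesssim1$, asking that at least one level fit reproduces the lower bound on $r_c$ in (\ref{old}). These are estimates only, since we have not computed the constants in the lifetime bounds.

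This localization differs from the Anderson kind. A single well suffices, and extended states may be present at the same energy. The trapped states are separated from them in phase space, and (\ref{shell}) shows that the separating layer is exponentially empty. We do not claim that the trapped states are exact eigenstates, nor that the exponent in (\ref{life}) is optimal. The results concern the clean Hamiltonian (\ref{H}) with a prescribed pair potential. Impurities, atomic steps and inelastic processes would add their own decay rates.

As proposed in Ref.~\cite{SLL}, the states can be sought by tunneling. By Chebyshev's inequality, all but $e^{-cr_c}$ of the spectral weight of $\psi_j$ lies within $e^{-cr_c/2}$ of $E_j$. By (\ref{main}) and (\ref{trace}), if $\mathcal V>0$ these peaks carry all but a vanishing fraction of the weight ${\rm tr}\,\chi\Pi'$ in the trap. They appear on a background due to states outside $\Omega$. For gentle wells deep enough that normal reflection is unimportant, the peaks should be found over the valleys of the topography, in a number given by (\ref{count}).

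In summary, we have proved that each closed well of an Andreev band in a sufficiently smooth analytic film holds quasiparticles for exponentially long times, and we have counted these states. No minimum curvature or minimum roughness amplitude is required. At fixed geometry, we obtained permanent classical confinement for $d=1$, and quantum lifetimes exceeding every power of the Fermi momentum.

\end{document}
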